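\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ret}{\mathcal{R}}

\title[Weakly bounded Euler classes]{Weakly bounded Euler classes: Linear counterexamples to Gromov's conjecture and Symplectic hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20J06, 53D35}
\keywords{Central extension, Euler class, bounded cohomology, bounded primitive, graph of groups, symplectically hyperbolic manifold}

\begin{document}

\begin{abstract}
Gromov conjectured that a closed $2$-form on a closed manifold represents a bounded class whenever its lift to the universal cover has a bounded primitive. Ascari and Milizia showed that this is false in general. We show that it is false for manifolds with linear fundamental group. The group can be taken to be a free-by-cyclic subgroup of a right-angled Artin group.

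The proof rests on a criterion that describes the weakly bounded classes of degree two for every finite graph of finitely generated free abelian groups. The criterion has three further consequences.
\begin{itemize}
\item[($\mathcal C$)] The conjecture can hold for a manifold and fail for a double cover of it.
\item[($\mathcal S$)] In each even dimension $\ge 4$, some closed symplectically hyperbolic manifold with linear fundamental group has zero simplicial volume.
\item[($\mathcal Q$)] In each even dimension $\ge 4$, some closed symplectically hyperbolic manifold has no hyperbolic symplectic form in any rational class.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold. A closed $2$-form on $M$ is {\em hyperbolic}, or $\tilde d$-bounded, if its lift to the universal cover is the differential of a bounded $1$-form. This depends only on the cohomology class of the form. The notion underlies Gromov's theory of K\"ahler hyperbolic manifolds \cite{Gr2}. Every bounded class, that is, every class with a bounded singular cocycle, is hyperbolic. Gromov conjectured the converse \cite[Section 6.C]{Gr3}.

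The conjecture is a statement about fundamental groups. A class $\alpha\in H^2(G;\R)$ is {\em bounded} if it has a bounded cocycle $c\colon G\times G\to\R$. It is {\em weakly bounded} if it has a cocycle with
\[
\sup_{g\in G}|c(g,h)|<\infty\quad\text{for every } h\in G.
\]
The conjecture holds for $M$ exactly when all weakly bounded classes of $\pi_1(M)$ are bounded; see \cite{FS} and Lemma \ref{forms}. We then say that it holds for the group. Weak boundedness also governs the coarse geometry of circle bundles. A central extension of a finitely generated group $G$ by $\Z$ is quasi-isometric to $G\times\Z$, compatibly with the projections to $G$, if and only if its Euler class is weakly bounded. For this circle of ideas see \cite{Ge}, \cite{NR}, \cite{KL} and \cite{FS}.

We study these classes for groups assembled from tori. We first state the results on groups, and then their geometric consequences.

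\subsection{Linear counterexamples}
The conjecture is true for many familiar groups.

\begin{thmx}[Frigerio--Sisto \cite{FS}]\label{thmFS}
Weakly bounded classes of degree two are bounded for amenable groups, for groups hyperbolic relative to amenable subgroups, for right-angled Artin groups, and for fundamental groups of compact orientable $3$-manifolds.
\end{thmx}

The same paper contains a finitely generated group for which the conclusion fails. Finite presentability, which is needed in order to obtain a manifold, was achieved later.

\begin{thmx}[Ascari--Milizia \cite{AM}]\label{thmAM}
Some finitely presented group has a weakly bounded class of degree two that is not bounded.
\end{thmx}

To our knowledge, no counterexample has been shown to be linear, or even residually finite. Theorems \ref{thmFS} and \ref{thmAM} thus leave the following case.

\medskip
\noindent{\bf Problem 1.} Does Gromov's conjecture hold for closed manifolds with linear fundamental group? Does it hold at least for finitely presented subgroups of right-angled Artin groups?
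\medskip

Both questions have a negative answer.

\begin{thm}\label{main}
Let
\[
G_0=\langle a,b,c,s,t\mid [a,b]=[a,c]=1,\ sbs^{-1}=c,\ t(ab)t^{-1}=ac\rangle .
\]
Let $\widehat G_0$ be obtained by adding a central generator $z$ and replacing the last relation by $t(ab)t^{-1}=acz$.
\begin{enumerate}
\item $\widehat G_0$ is a central extension of $G_0$ by $\Z$. Its real Euler class is weakly bounded and is not bounded.
\item $G_0$ embeds in a right-angled Artin group with six generators. It is free-by-cyclic, and it is the fundamental group of a finite non-positively curved $2$-complex. Both $G_0$ and $\widehat G_0$ are linear over $\Z$.
\end{enumerate}
In particular, Gromov's conjecture fails for every closed manifold with fundamental group $G_0$.
\end{thm}

We deduce Theorem \ref{main} from a general criterion. By a {\em graph of tori} we mean a finite connected graph of groups whose vertex and edge groups are finitely generated free abelian. Let $G$ be its fundamental group, and let
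\[
0\longrightarrow\R\longrightarrow E\longrightarrow G\longrightarrow 1
\]
be the central extension with class $\alpha\in H^2(G;\R)$. Then $E$ splits over the same graph, with vertex groups $E_v$ and edge groups $E_e$ containing $\R$. Let $\Ret_v$ be the set of homomorphisms $E_v\to\R$ that are the identity on $\R$. It is either empty or a finite-dimensional affine space. Define $\Ret_e$ in the same way. Each end of an edge $e$ at a vertex $v$ gives a restriction map $\Ret_v\to\Ret_e$.

A {\em matched system} for $\alpha$ is a choice of non-empty subsets $K_v\subset\Ret_v$ such that, for every edge $e$, the sets at the two ends of $e$ have the same image in $\Ret_e$.

\begin{thm}\label{criterion}
Let $G$ be the fundamental group of a graph of tori, and let $\alpha\in H^2(G;\R)$.
\begin{enumerate}
\item $\alpha$ is weakly bounded if and only if it has a matched system of bounded sets.
\item $\alpha$ is bounded if and only if $\alpha=0$, if and only if $\alpha$ has a matched system of one-point sets.
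\end{enumerate}
\end{thm}

Call a graph of tori {\em Euclidean} if the real span of each vertex group carries an inner product, in such a way that each edge group receives the same inner product from its two ends. With cyclic edge groups, the criterion then becomes homological.

\begin{thm}\label{euclid}
Let $G$ be the fundamental group of a Euclidean graph of tori with infinite cyclic edge groups. A class in $H^2(G;\R)$ is weakly bounded if and only if it vanishes on every subgroup isomorphic to $\Z^2$. Hence Gromov's conjecture holds for $G$ if and only if the classes of these subgroups span $H_2(G;\R)$.
\end{thm}

\noindent{\bf Remark 1.} For $G_0$, the criterion amounts to finding a bounded flow with prescribed divergence on a trivalent tree. Such a flow exists, although none is invariant. This is the familiar effect of non-amenability that appears in the uniformly finite homology of Block and Weinberger \cite{BW}. Our proofs do not use the construction of \cite{AM}.

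\subsection{Applications}

\subsubsection{Finite covers}
Hyperbolicity of a form is a condition on the universal cover. Nevertheless, the validity of the conjecture is not determined by the universal cover.

\begin{thm}\label{covers}
There is a finitely presented linear group for which Gromov's conjecture holds, and which has a subgroup of index two for which it fails. So the validity of the conjecture is not invariant under commensurability or quasi-isometry.
\end{thm}

\subsubsection{Symplectically hyperbolic manifolds}
A closed manifold is {\em symplectically hyperbolic} if it has a hyperbolic symplectic form $\omega$; see \cite{Po}, \cite{Ke}. If $[\omega]$ is bounded, so is its top power, and the simplicial volume $\|M\|$ is positive. Hyperbolicity alone does not give this conclusion.

\begin{thm}[Vanishing Theorem]\label{vanishing}
For every $n\ge2$ there is a closed symplectically hyperbolic $2n$-manifold $M$ such that $\pi_1(M)$ is linear over $\Z$ and $\|M\|=0$.
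\end{thm}

Any symplectic form can be perturbed and rescaled until it is the curvature of a circle bundle. The next result shows that this cannot always be done among hyperbolic forms. In particular, the subspace of hyperbolic classes in $H^2(M;\R)$ need not be defined over $\Q$.

\begin{thm}[Irrationality Theorem]\label{irrational}
For every $n\ge2$ there is a closed symplectically hyperbolic $2n$-manifold $M$ such that $\beta^n=0$ for every hyperbolic class $\beta\in H^2(M;\Q)$.
\end{thm}

\noindent{\bf Remark 2.} We pass from groups to symplectic manifolds by the method of K\k{e}dra, Rudyak and Tralle \cite{KRT}, \cite{Ke}. Applied to Theorem \ref{thmAM}, that method already produces hyperbolic symplectic forms whose class is unbounded. The additional properties above come from our groups. We do not claim that the manifolds are aspherical or K\"ahler.

\section{Weak boundedness: from the extension to the vertex groups}

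This section proves Theorem \ref{criterion}. We start with a reformulation of weak boundedness that is valid for any group $G$.

Let $p\colon E\to G$ be the central extension by $\R$ with class $\alpha$. We write $E$ multiplicatively and denote by $z^\lambda$ the central element given by $\lambda\in\R$. A {\em potential} is a function $f\colon E\to\R$ with $f(xz^\lambda)=f(x)+\lambda$. For $y\in E$ put
\[
\|f\|_y=\sup_{x\in E}|f(xy)-f(x)|.
\]
The elements $y$ with $\|f\|_y<\infty$ form a subgroup of $E$. We call $f$ {\em Lipschitz} if this subgroup is all of $E$.

Potentials correspond to set-theoretic sections $\sigma$ of $p$ by the rule $f\circ\sigma=0$, and every cocycle representing $\alpha$ comes from a section. The cocycle of $\sigma$ satisfies
\[
c(p(x),h)=f(x\sigma(h))-f(x).
\]
Therefore {\em $\alpha$ is weakly bounded if and only if $E$ has a Lipschitz potential.}

For a subgroup $H\le G$, put $E_H=p^{-1}(H)$. Let $\Ret(H)$ be the set of homomorphisms $r\colon E_H\to\R$ with $r(z^\lambda)=\lambda$. This set is non-empty exactly when $\alpha|_H=0$, and it is then an affine space over $\Hom(H,\R)$. An element $g\in G$ with lift $\tilde g\in E$ defines an affine bijection
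\[
\Ret(H)\to\Ret(gHg^{-1}),\qquad (gr)(y)=r(\tilde g^{-1}y\tilde g).
\]
We say that a potential $f$ {\em has slope} $r\in\Ret(H)$ if
\[
f(yx)=r(y)+f(x)\quad\text{for all } y\in E_H,\ x\in E.
\]

It is well known that weakly bounded classes vanish on amenable subgroups; see \cite{FS}. We need the averaging argument in the following more precise form.

\begin{lem}\label{average}
Let $H\le G$ be abelian and let $f$ be a Lipschitz potential. There is a potential $f'$ that has a slope $r\in\Ret(H)$ and satisfies $\|f'\|_y\le\|f\|_y$ for all $y$. In particular, $\alpha|_H=0$. Moreover, if $f$ has a slope $r_0\in\Ret(H_0)$ for some $H_0\le H$, then $r$ extends $r_0$.
\end{lem}

\begin{proof}
Let $m$ be an invariant mean on $H$. For $x\in E$, the function $h\mapsto f(\tilde hx)-f(\tilde h)$ does not depend on the lifts and is bounded by $\|f\|_x$. Let $f'(x)$ be its mean. Then $f'$ is a potential, and
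\[
|f'(xy)-f'(x)|=\big|m\big(f(\tilde hxy)-f(\tilde hx)\big)\big|\le\|f\|_y .
\]
For $y\in E_H$, invariance of $m$ gives
\[
f'(yx)=m\big(f(\tilde hyx)-f(\tilde hy)\big)+m\big(f(\tilde hy)-f(\tilde h)\big)=f'(x)+f'(y).
\]
So $r=f'|_{E_H}$ lies in $\Ret(H)$, and $f'$ has slope $r$.

It follows that $E_H\cong H\times\R$ is abelian. If $f$ has slope $r_0$ and $y\in E_{H_0}$, then $f(\tilde hy)-f(\tilde h)=f(y\tilde h)-f(\tilde h)=r_0(y)$ for every $h\in H$. Hence $r(y)=r_0(y)$.
\end{proof}

The other preliminary result concerns bounded classes.

\begin{lem}\label{nobounded}
Let $G$ be the fundamental group of a graph of tori, and let $k\ge2$. The only bounded class in $H^k(G;\R)$ is zero, and the $\ell^1$-seminorm vanishes on $H_k(G;\R)$.
\end{lem}

\begin{proof}
We use the vanishing theorem of Gromov \cite[Section 3.1]{Gr1}; see also \cite{Iv}. It applies to a connected CW-complex with an open cover of multiplicity at most $m$ by connected sets whose fundamental groups have amenable image, and it says that all bounded classes of degree at least $m$ are zero.

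The graph of spaces made of tori and cylinders on tori is a $K(G,1)$. Small neighborhoods of the vertex tori, together with the open cylinders, form such a cover with $m=2$. This proves the first statement. The second follows from the duality between the $\ell^1$-seminorm and bounded cohomology \cite[Section 1.1]{Gr1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $T$ be the Bass--Serre tree. We write $G_v$, $G_e$ for its stabilizers, and $E_v$, $E_e$ for their preimages in $E$. If $\Ret(G_v)\neq\emptyset$, then $E_v$ is abelian, so $G_v$ acts trivially on $\Ret(G_v)$. A matched system is therefore the same thing as a family of non-empty sets $K_v\subset\Ret(G_v)$, indexed by the vertices of $T$, such that
\begin{equation}\label{matched}
gK_v=K_{gv}\quad\text{and}\quad K_v|_{E_e}=K_w|_{E_e}
\end{equation}
for all $g\in G$ and every edge $e$ with endpoints $v,w$.

\smallskip
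\noindent{\bf Step I.} {\em A Lipschitz potential gives a matched system of bounded sets.}
Let $f_0$ be a Lipschitz potential, and let $\mathcal F$ be the set of potentials $f$ with $\|f\|_y\le\|f_0\|_y$ for all $y$. Define
\[
K_v=\{r\in\Ret(G_v)\mid \text{some } f\in\mathcal F \text{ has slope } r\}.
\]
This set is non-empty by Lemma \ref{average}. It is bounded, because $|r(y)|=|f(y)-f(1)|\le\|f_0\|_y$ for $y\in E_v$. If $f\in\mathcal F$ has slope $r$, then $x\mapsto f(\tilde g^{-1}x)$ belongs to $\mathcal F$ and has slope $gr$. This gives the first condition in (\ref{matched}).

Let $e$ join $v$ to $w$, and let $f\in\mathcal F$ have slope $r\in K_v$. Lemma \ref{average}, with $H=G_w$ and $H_0=G_e$, gives an element of $K_w$ that agrees with $r$ on $E_e$. By symmetry, the second condition holds too.

\smallskip
\noindent{\bf Step II.} {\em A matched system gives a potential.}
Let $(K_v)$ be any matched system. Moving outwards from a root of $T$, choose $r_u\in K_u$ for each vertex $u$ so that the choices at the two endpoints of any edge $e$ agree on $E_e$. This is possible by (\ref{matched}). The family $(r_u)$ need not be equivariant.

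Lift a maximal subtree of $G\backslash T$ to a subtree $T_0\subset T$. Choose representatives $e_j$ for the orbits of edges, where $e_j$ joins $v_j$ to $t_jw_j$ with $v_j,w_j\in T_0$ and $t_j\in E$. We include the edges of $T_0$ among the $e_j$, and take $t_j=1$ for them. The group $E$ is generated by the $t_j$ and the groups $E_v$ with $v\in T_0$.

For a vertex $u$ of $T$, let $\bar u$ be the vertex of $T_0$ in its orbit, and put $C_u=\{x\in E\mid x\bar u=u\}$. The group $E_u$ acts simply transitively on $C_u$ from the left. So there is a function $F_u\colon C_u\to\R$, unique up to an additive constant, with
\[
F_u(yx)=r_u(y)+F_u(x)\qquad (y\in E_u,\ x\in C_u).
\]

Consider an edge $e=ge_j$, with endpoints $u=gv_j$ and $u'=gt_jw_j$. The set $\{x\in E\mid xe_j=e\}$ is one orbit of $E_e$. Since $r_u$ and $r_{u'}$ agree on $E_e$, the function $F_{u'}(xt_j)-F_u(x)$ is constant on this set. We obtain one real number for each edge of $T$. As $T$ is a tree, we can choose the additive constants in the $F_u$ so that all these numbers are zero.

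For $v\in T_0$ define a potential by $f_v(x)=F_{xv}(x)$. Our choice of constants says that $f_{w_j}(xt_j)=f_{v_j}(x)$ for all $x$ and $j$. Applied to the edges of $T_0$, this shows that all the $f_v$ are equal to one potential $f$. For all $x\in E$ we now have
\begin{align}
f(xt_j)-f(x)&=0,\label{inc1}\\
f(xy)-f(x)&=r_{xv}(xyx^{-1})=(x^{-1}r_{xv})(y)\qquad (v\in T_0,\ y\in E_v).\label{inc2}
\end{align}
Note that $x^{-1}r_{xv}\in K_v$.

\smallskip
\noindent{\bf Step III.} {\em Conclusion.}
If the $K_v$ are bounded, then (\ref{inc1}) and (\ref{inc2}) show that $\|f\|_y<\infty$ for all $y$ in a generating set of $E$. So $f$ is Lipschitz. Together with Step I, this proves (1).

If the $K_v$ are points, then $f(xy)-f(x)$ is independent of $x$ for all $y$ in a generating set, and hence for all $y$. So $f-f(1)$ is a homomorphism that splits the extension, and $\alpha=0$. Conversely, the restrictions of an element of $\Ret(G)$ form a matched system of points. With Lemma \ref{nobounded}, this proves (2).
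\end{proof}

\section{Weakly bounded classes of graphs of tori}

We now construct matched systems, first for Theorem \ref{euclid} and then for the explicit examples.

\begin{proof}[Proof of Theorem \ref{euclid}]
Weakly bounded classes vanish on abelian subgroups by Lemma \ref{average}. Suppose conversely that $\alpha$ vanishes on all subgroups isomorphic to $\Z^2$. As $G$ is torsion-free, two commuting elements generate a free abelian group of rank at most two. So commuting elements of $G$ have commuting lifts in $E$. In particular each $E_v$ is abelian, and $\Ret(G_v)\ne\emptyset$. We work on the Bass--Serre tree $T$, and we choose points $b_v\in\Ret(G_v)$ with $gb_v=b_{gv}$.

An element $y\in G$ that fixes two vertices fixes the path between them, so it has the same length in both vertex groups. This defines a length $|y|$ for every elliptic element. The length is invariant under conjugation, and $|y^k|=|k|\,|y|$.

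Let $L$ be a commensurability class of edge stabilizers. For $H,H'\in L$, the restriction maps $\Ret(H)\to\Ret(H\cap H')\leftarrow\Ret(H')$ are bijections of affine lines. They identify all these lines with a single line $\Ret(L)$. We give it the metric
\[
d(r,r')=|r(\tilde y)-r'(\tilde y)|/|y|,\qquad 1\neq y\in H\in L.
\]
Suppose that $g$ preserves $L$. Then $gy^kg^{-1}=y^l$ for some non-zero $k,l$, and comparing lengths gives $l=\pm k$. The sign defines a homomorphism on the stabilizer of $L$. If $l=k$, the lifts of $g$ and $y^k$ commute, so $g$ acts trivially on $\Ret(L)$. Thus the stabilizer of $L$ acts on $\Ret(L)$ through a group of order at most two, and it has a fixed point. We can therefore choose points $o_L\in\Ret(L)$ with $go_L=o_{gL}$.

The edges at a vertex $v$ belong to finitely many classes $L$, and distinct classes span distinct lines $\ell_L\subset G_v\otimes\R$. There are finitely many orbits of vertices. So there are $C>0$ and $0\le\kappa<1$ such that, at every vertex,
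\[
d(b_v|_L,o_L)\le C\quad\text{and}\quad|\cos\angle(\ell_L,\ell_{L'})|\le\kappa\ \text{ for } L\ne L'.
\]
Put $D=(1+\kappa)C/(1-\kappa)$ and
\[
K_v=\{r\in\Ret(G_v)\mid \|r-b_v\|\le C+D,\ \ d(r|_L,o_L)\le D\text{ for every class $L$ at $v$}\}.
\]
These sets are bounded, they satisfy $gK_v=K_{gv}$, and $b_v\in K_v$.

\smallskip
\noindent{\bf Claim.} For each class $L$ at $v$, the image of $K_v$ in $\Ret(L)$ is the whole closed interval of radius $D$ about $o_L$.
\smallskip

Indeed, let $\chi$ lie in this interval. Let $\lambda$ be the linear form on $G_v\otimes\R$ that equals $\chi-b_v|_L$ on $\ell_L$ and vanishes on $\ell_L^\perp$. Then $\|\lambda\|\le C+D$, and $r=b_v+\lambda$ restricts to $\chi$. For every other class $L'$ at $v$,
\[
d(r|_{L'},o_{L'})\le C+\kappa(C+D)=D.
\]
So $r\in K_v$, which proves the Claim.

By the Claim the system $(K_v)$ is matched, and $\alpha$ is weakly bounded by Theorem \ref{criterion}(1). The last statement of the theorem follows from Theorem \ref{criterion}(2).
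\end{proof}

We turn to the examples. Let $\Lambda=\Z^d$ and $V=\Hom(\Lambda,\R)$. Put
\[
A=\Lambda^3/\{(q,q,q)\mid q\in\Lambda\}\cong\Z^{2d},
\]
and let $\iota_1,\iota_2,\iota_3\colon\Lambda\to A$ be the three coordinate embeddings. We consider two graphs of tori.
\begin{itemize}
\item The first has two vertices $0$ and $1$, both with group $A$, and three edges joining them. The $i$-th edge has group $\Lambda$ and is attached by $\iota_i$ at both ends. We denote its fundamental group by $G(\Lambda)$.
\item Given $B\in\mathrm{GL}(\Lambda)$, the second has three additional loops at the vertex $0$. The $i$-th loop has group $\Lambda$ and is attached by $\iota_i$ and $\iota_i\circ B$. We denote its fundamental group by $G(\Lambda,B)$.
\end{itemize}

Each $\varphi\in V$ defines a central extension of either group. Replace the vertex groups by
\[
E_0=A\times\R\quad\text{and}\quad E_1=(\Lambda^3\times\R)/\{(q,q,q,-\varphi(q))\mid q\in\Lambda\},
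\]
replace each edge group by $\Lambda\times\R$, and extend the attaching maps by the identity of $\R$. Let $\alpha_\varphi$ be the class of this extension. For $\alpha_\varphi$ we have $\Ret_e=V$ for every edge, and
\begin{equation}\label{planes}
\Ret_0=\{x\in V^3\mid x_1+x_2+x_3=0\},\qquad \Ret_1=\{x\in V^3\mid x_1+x_2+x_3=\varphi\}.
\end{equation}
Restriction to the $i$-th connecting edge is $x\mapsto x_i$. The two restrictions to the $i$-th loop are $x\mapsto x_i$ and $x\mapsto x_i\circ B$. Finally, let
\[
U_B=\Big\{x\in V\ \Big|\ \sup_{k\in\Z}\|x\circ B^k\|<\infty\Big\}.
\]

\begin{lem}\label{theta}
Let $\varphi\ne0$. Then $\alpha_\varphi$ is non-zero and unbounded, for both groups. For $G(\Lambda)$ it is weakly bounded. For $G(\Lambda,B)$ it is weakly bounded if $\varphi\in U_B$.
\end{lem}

\begin{proof}
The two affine spaces in (\ref{planes}) are disjoint, so there is no matched system of points. Theorem \ref{criterion}(2) gives the first statement.

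For $G(\Lambda)$, let $P$ be a closed ball in $V$, centered at $0$ and containing $\varphi$. For $G(\Lambda,B)$, let $P$ be such a ball in $U_B$ for the invariant norm $\sup_k\|x\circ B^k\|$. Put $K_j=\Ret_j\cap P^3$ for $j=0,1$. For $x\in P$ we have
\[
\Big(x,-\frac x2,-\frac x2\Big)\in K_0\quad\text{and}\quad\Big(x,\frac{\varphi-x}2,\frac{\varphi-x}2\Big)\in K_1 .
\]
By symmetry, every coordinate projection maps both $K_0$ and $K_1$ onto $P$. In the second case $P$ is invariant under $B$, so the condition on the loops holds as well. Now apply Theorem \ref{criterion}(1).
\end{proof}

To prove linearity we use the group
\[
H=\langle a_1,a_2,a_3,t_1,t_2,t_3\mid a_1a_2a_3=[a_1,a_2]=1,\ [a_i,t_i]=1\ (i=1,2,3)\rangle .
\]
It is a well-known Bestvina--Brady group; see for instance \cite{PS}.

\begin{lem}\label{BB}
The group $H$ embeds in a right-angled Artin group with six generators, and it has a subgroup $H'$ of index two that retracts onto a copy of $G(\Z)$.
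\end{lem}

\begin{proof}
Let $\Delta$ be a simply connected finite flag complex. Map its right-angled Artin group to $\Z$ by sending each vertex to $1$. By Dicks and Leary \cite{DL}, the kernel has the following presentation. The generators are the directed edges, opposite edges being inverse, and the relations are $efg=gfe=1$ for each directed triangle $(e,f,g)$.

Take for $\Delta$ a triangle with one further triangle attached along each side. This is a flag triangulation of a disc with six vertices. Call the directed sides of the central triangle $a_1,a_2,a_3$, and let $t_i$ be a second side of the outer triangle on $a_i$. After eliminating the third sides of the outer triangles we obtain the presentation of $H$.

The group $H$ is the fundamental group of a space $Y$ made of one torus and three cylinders. Both ends of the $i$-th cylinder are attached along the curve $a_i$. Let $Y'$ be the double cover defined by $a_i\mapsto0$, $t_i\mapsto1\in\Z/2$, and let $H'=\pi_1(Y')$. The space $Y'$ consists of two tori and six cylinders. For each $i$, two of the cylinders join the two copies of $a_i$, and they have the same attaching maps. Keeping one cylinder of each pair gives the graph of spaces of $G(\Z)$. Folding the other cylinder onto it gives a retraction.
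\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Lambda=\Z$ and use the first edge as a maximal tree. Let $a=\iota_1(1)$, and let $b$ and $c$ be the copies of $\iota_2(1)$ at the vertices $0$ and $1$. The two copies of $\iota_3(1)$ are then $(ab)^{-1}$ and $(ac)^{-1}$. Hence $G(\Z)=G_0$.

(1) Take $\varphi(q)=-q$. The construction of the extension makes sense with $\Z$ in place of $\R$, and it then gives a central extension of $G_0$ by $\Z=\langle z\rangle$. At the vertex $1$ we now have $\iota_3(1)=(acz)^{-1}$, so this extension is $\widehat G_0$. Its real Euler class is $\alpha_\varphi$, and Lemma \ref{theta} applies.

(2) The embedding is given by Lemma \ref{BB}, and right-angled Artin groups are linear over $\Z$ \cite{DJ}. Realize the graph of spaces by two copies of one flat torus and three flat cylinders attached along closed geodesics. The result is non-positively curved by the gluing theorems of \cite[Chapter II.11]{BH}.

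Map $G_0$ onto $\Z$ by $a,b,c\mapsto1$ and $s,t\mapsto0$. This map is non-zero on each edge group. So its kernel $F$ acts on the Bass--Serre tree with finite quotient, trivial edge stabilizers and infinite cyclic vertex stabilizers. Hence $F$ is free of finite rank.

The preimage $N$ of $F$ in $\widehat G_0$ is isomorphic to $F\times\Z$. The subgroup $[N,N]$ is normal in $\widehat G_0$ and meets $\langle z\rangle$ trivially. So $\widehat G_0$ embeds in $G_0\times\widehat G_0/[N,N]$. The second factor is polycyclic, and is therefore linear over $\Z$ by the Auslander--Swan theorem \cite{Sw}. This proves (2).

The statement about manifolds follows from (1) and Lemma \ref{forms} below.
\end{proof}

For a suitable matrix $B$, the loops force the weakly bounded classes to be irrational.

\begin{prop}\label{salem}
Let $B$ be the companion matrix of $x^4-x^3-x^2-x+1$, and let $G_1=G(\Z^4,B)$. Then $H^2(G_1;\R)$ contains a non-zero weakly bounded class, but $H^2(G_1;\Q)$ does not.
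\end{prop}

\begin{proof}
The roots of the polynomial satisfy $x+x^{-1}=(1\pm\sqrt{13})/2$. Two of them are real and irrational. The other two are complex conjugates on the unit circle, and their sum is irrational. So the polynomial is irreducible over $\Q$, and $\dim U_B=2$. Since $U_B$ is a proper invariant subspace, it contains no non-zero rational vector. Lemma \ref{theta} provides a non-zero weakly bounded class.

Now let $\alpha$ be any rational weakly bounded class, and let $(K_0,K_1)$ be a matched system of bounded sets for it. Denote by $Q_i$ the affine space $\Ret_e$ of the $i$-th connecting edge, and by $P_i\subset Q_i$ the common image of $K_0$ and $K_1$. Both ends of the $i$-th loop are attached onto the subgroup $\iota_i(\Lambda)$. So the loop defines an affine automorphism of $Q_i$ with linear part $x\mapsto x\circ B$, and this automorphism maps $P_i$ onto itself. As $1$ is not an eigenvalue of $B$, it has a unique fixed point $o_i$. As $P_i$ is bounded, we get $P_i\subset o_i+U_B$.

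For $j=0,1$, restriction identifies $\Ret_j$ with a subset of $Q_1\times Q_2\times Q_3$ of the form
\[
\{(o_1+x_1,\,o_2+x_2,\,o_3+x_3)\mid x_1+x_2+x_3=\varphi_j\},\qquad\varphi_j\in V.
\]
Since $K_j$ is non-empty, $\varphi_j\in U_B$.

The extension of $\alpha$ is induced from a central extension by $\Q$. In each of our affine spaces, the homomorphisms that take rational values on this smaller extension form a rational structure, and the restriction maps respect these structures. Hence the $o_i$ and the $\varphi_j$ are rational. It follows that $\varphi_0=\varphi_1=0$. The point $(o_1,o_2,o_3)$ then lies in both $\Ret_0$ and $\Ret_1$, and it defines a matched system of points. So $\alpha=0$ by Theorem \ref{criterion}(2).
\end{proof}

\section{Applications}

We first record the link between forms and cocycles. It is known, see \cite{FS}, and we include the short proof.

\begin{lem}\label{forms}
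Let $M$ be a closed connected manifold with fundamental group $G$. Under the natural injection $H^2(G;\R)\to H^2(M;\R)$, the weakly bounded classes of $G$ correspond bijectively to the hyperbolic classes of $M$, and the bounded classes of $G$ to the bounded classes of $M$.
\end{lem}

\begin{proof}
The statement on bounded classes is Gromov's mapping theorem \cite[Section 3.1]{Gr1}.

The class of a closed $2$-form $\omega$ comes from $G$ exactly when the lift of $\omega$ to $\widetilde M$ has a primitive $\theta$. In that case choose functions $k_g$ with $dk_g=g^*\theta-\theta$. Then
\[
c(g,h)=k_g\circ h+k_h-k_{gh}
\]
is a constant, and $c$ is a cocycle that represents $[\omega]$ up to a universal sign. By adding constants to the $k_g$ we obtain all cohomologous cocycles.

If $\theta$ is bounded, normalize by $k_g(x_0)=0$ for a base point $x_0$. Then
\[
|c(g,h)|=|k_g(hx_0)|\le2\|\theta\|_\infty\, d(x_0,hx_0),
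\]
so the class is weakly bounded.

Conversely, suppose that $c(\cdot,h)$ is bounded for each $h$. Take a compactly supported smooth function $\rho$ with $\sum_h\rho\circ h^{-1}=1$, and put $u=\sum_h(\rho k_h)\circ h^{-1}$. The definition of $c$ gives $g^*u=u+k_g-\sum_hc(g,h)\,\rho\circ h^{-1}$. Hence
\[
g^*(\theta-du)=\theta-du+\sum_hc(g,h)\,d(\rho\circ h^{-1}).
\]
On a compact fundamental domain only finitely many $h$ contribute, so the right-hand side is bounded there uniformly in $g$. Thus $\theta-du$ is a bounded primitive.
\end{proof}

\subsection{Finite covers}

\begin{proof}[Proof of Theorem \ref{covers}]
We use the groups $H$ and $H'$ of Lemma \ref{BB}. After eliminating $a_3$, the presentation of $H$ has four relations, each a commutator of two elements. The four corresponding tori span $H_2(H;\R)$. By Lemma \ref{average}, every weakly bounded class of $H$ is zero. So the conjecture holds for $H$.

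Pull the class of Theorem \ref{main} back along the retraction $H'\to G_0$. The result is weakly bounded. It is not bounded, since its restriction to $G_0$ is not.
\end{proof}

\subsection{Symplectically hyperbolic manifolds}

The next proposition is a version of a construction in \cite{KRT} and \cite{Ke}. We derive it from three standard results.
\begin{enumerate}
\item[(a)] Every finitely presented group is the fundamental group of a closed symplectic $4$-manifold \cite{Go}.
\item[(b)] If $(Y,\omega_Y)$ is a closed symplectic $4$-manifold with $[\omega_Y]$ integral, then $Y$ has a Lefschetz pencil with connected fibers dual to a positive multiple of $[\omega_Y]$ \cite{Do}. All fibers may be taken irreducible \cite[Theorem 3.10]{Sm}.
\item[(c)] Let $\pi\colon M\to\Sigma$ be a Lefschetz fibration with irreducible fibers over a closed oriented surface with area class $\eta$. If $\xi\in H^2(M;\R)$ is positive on the fiber, then $\xi+K\pi^*\eta$ contains a symplectic form for all large $K$. This is the Gompf--Thurston construction; see \cite[Theorem 10.2.18 and its proof]{GS}.
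\end{enumerate}
From now on $\Sigma$ is the closed oriented surface of genus two.

\begin{prop}\label{lefschetz}
Let $\Gamma$ be a finitely presented group with a non-zero weakly bounded class $\alpha\in H^2(\Gamma;\R)$. For every $n\ge2$ there is a closed symplectically hyperbolic $2n$-manifold with fundamental group $\Gamma\times\pi_1(\Sigma)^{n-1}$.
\end{prop}

\begin{proof}
A product of symplectically hyperbolic manifolds is symplectically hyperbolic. By taking products with $\Sigma$ we may therefore assume that $n=2$.

Choose $(Y,\omega_Y)$ as in (a), with $\pi_1(Y)=\Gamma$. The class $\alpha$ is non-zero in $H^2(Y;\R)$. The cup product pairing is non-degenerate and symplectic classes form an open set. So, after perturbing and rescaling $\omega_Y$, we may assume that $[\omega_Y]$ is integral and $\alpha\cup[\omega_Y]\ne0$. Blow up the base points of a pencil given by (b). This yields a Lefschetz fibration $X\to S^2$ with a section, with irreducible fibers, and with $\pi_1(X)=\Gamma$. The class $\alpha$ is non-zero on the fiber $F$. After changing its sign if necessary, it is positive on $F$.

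Let $D\subset S^2$ be a disc containing all critical values. Choose a double branched cover $\Sigma\to S^2$ whose branch values lie outside $D$. Let $\pi\colon M\to\Sigma$ be the pulled-back Lefschetz fibration, and let $q\colon M\to X$ be the natural map.

We compute $\pi_1(M)$. Because $X\to S^2$ has a section, the inclusion $X|_D\to X$ induces an isomorphism on $\pi_1$. The group $\pi_1(X|_D)$ is a quotient of $\pi_1(F)$. The disc $D$ lifts to $\Sigma$, so the inclusion of $X|_D$ in $X$ factors through $q$. It follows that $q_*$ maps the image of $\pi_1(F)$ in $\pi_1(M)$ isomorphically onto $\Gamma$. This image is the kernel of the surjection $\pi_*$. Hence
\[
(q_*,\pi_*)\colon\pi_1(M)\to\Gamma\times\pi_1(\Sigma)
\]
is an isomorphism.

By (c), the class $q^*\alpha+K\pi^*\eta$ contains a symplectic form for large $K$. The class $\eta$ is bounded, and weak boundedness is preserved by pull-backs and linear combinations. So the form is hyperbolic by Lemma \ref{forms}.
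\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Apply Proposition \ref{lefschetz} to $G_0$. The group $\pi_1(M)=G_0\times\pi_1(\Sigma)^{n-1}$ is linear over $\Z$, since each factor is. By the mapping theorem, $\|M\|$ is the $\ell^1$-seminorm of the image of $[M]$ in
\[
H_{2n}(\pi_1(M);\R)=\bigoplus_{k\ge2}H_k(G_0;\R)\otimes H_{2n-k}(\Sigma^{n-1};\R).
\]
The seminorm vanishes on each $H_k(G_0;\R)$ with $k\ge 2$, by Lemma \ref{nobounded}. The seminorm of a cross product is at most a constant times the product of the seminorms \cite{Gr1}. Hence $\|M\|=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irrational}]
Apply Proposition \ref{lefschetz} to the group $G_1$ of Proposition \ref{salem}. Write $\Pi=\pi_1(\Sigma)^{n-1}$, so that $\pi_1(M)=G_1\times\Pi$. By Lemma \ref{forms}, a rational hyperbolic class $\beta$ is a weakly bounded element of
\[
H^2(G_1;\Q)\oplus\big(H^1(G_1;\Q)\otimes H^1(\Pi;\Q)\big)\oplus H^2(\Pi;\Q).
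\]
Its first component is its restriction to $G_1$, which is zero by Proposition \ref{salem}. By Lemma \ref{average}, $\beta$ vanishes on every subgroup $\langle g\rangle\times\langle h\rangle$ with $g\in G_1$ and $h\in\Pi$. So its second component is zero as well. Thus $\beta$ is pulled back from $\Sigma^{n-1}$, which has dimension $2n-2$, and $\beta^n=0$.
\end{proof}

\end{document}
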